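# Exact Fokker-Planck Equations in Scale and a Critical Hurst Exponent, with Application to the North Atlantic Oscillation Index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collette and Ausloos described the increments of the North Atlantic Oscillation (NAO) index at lags of 1, 2, 4, 8 and 16 months as a Markov process in scale with linear drift. We ask when such a description can be exactly true of a series with stationary increments. For every Hurst exponent $0<H<1$ and every large enough integer $b$, an ergodic Gaussian series is constructed whose increments at all lags $b^k$ obey a Fokker-Planck equation exactly. On dyadic lags, $b=2$, a threshold appears. All exponents $0\le H\le 1/2$ occur, and so does an interval of exponents above $1/2$, but no series, Gaussian or not, has $5/7\le H<1$. The dyadic drift slope is forced to equal $-1/2$ per octave. The law fitted to the NAO, if exact, would imply an explicit predictor and an autocorrelation of at least $1/7$ at 400 months.

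## 1. Introduction

An evolution equation extracted from a record can be tested against that record. One may also ask whether any signal at all can satisfy it. This is a real question for equations in scale, because an increment over a long lag is a sum of shifted increments over shorter lags.

The NAO index is a normalized pressure difference between the Azores and Iceland. Collette and Ausloos [1] found a Hurst exponent near 0.55 for its cumulative sum. Following Friedrich and Peinke [2], they then assumed that the increments of the index are Markovian across lags, and fitted a Fokker-Planck equation (FPE). The method is widely used [3], and Langevin equations in time have also been fitted to the NAO [4]. The evidence for the Markov property in scale remains empirical, and Ju [5] recently found that in turbulence it requires much wider scale ratios than had been thought.

Few exact statements are available. The closest is that of Waechter, Kouzmitchev and Peinke [6]: nested increments of white noise violate the Chapman-Kolmogorov equation, whereas those of a random walk do not suffer from this defect. Markov processes with $H\ne1/2$ are known in continuous time [7] and at geometric times [8], but without stationary increments. Markovian refinement on a fixed dyadic grid [9] singles out the grid points, and restoring homogeneity to a cascade has given Markov behaviour only approximately [10]. To our knowledge, no ergodic series with stationary increments and $H\neq1/2$ has been shown to satisfy such an FPE exactly.

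Call a series a *linear cascade of ratio $b$* if its increments at the lags $1,b,b^2,\dots$ form a Markov chain with linear drift. Precise definitions are in Sect. 2.2. We prove the following.

- **(A)** For each $0<H<1$ and each integer $b\ge b_0(H)$ there is a Gaussian linear cascade of ratio $b$, with ergodic increments and exponent $H$.
- **(B)** For $b=2$ there is a Gaussian linear cascade for each $0\le H\le1/2$. There is also $\delta>0$ such that one with ergodic increments exists whenever $|H-1/2|<\delta$.
- **(C)** For $b=2$ no linear cascade has an exponent in $[5/7,1)$.

The tools are borrowed: Weierstrass-Mandelbrot sums and their Poisson summation [11], Riesz products [12], a cohomological inequality of the kind used by Bousch for the doubling map [13], and an averaging device in the spirit of Patterson [14]. Sects. 2.2 and 2.3 reduce the problem to linear conditions on the spectrum. Sects. 2.4–2.6 prove (A)–(C), and Sect. 2.7 returns to the NAO.

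## 2. Data and theoretical analysis

### 2.1 Data

No data are processed here. We use only the findings of [1] for the monthly index of 1825–2002. The increment distributions are nearly Gaussian and nearly identical at lags of 1, 2, 4, 8, 16 and 400 months. The fitted conditional moments are

$$M^{(1)}=-0.52\,\Delta+0.04,\qquad M^{(2)}=0.21\,\Delta^2-0.02\,\Delta+4.2 .\tag{1}$$

The index itself thus has $H=0$ in the sense below. The value 0.55 belongs to its cumulative sum.

### 2.2 The Fokker-Planck equation

Let $x_t$, $t\in\mathbb Z$, have stationary increments with zero mean and finite variance. Put $\Delta_r=x_r-x_0$ and $S(r)=\langle\Delta_r^2\rangle$. The series is a linear cascade of ratio $b$ if $(\Delta_{b^k})_{k\ge0}$ is a Markov chain and $\langle\Delta_{b^k}|\Delta_{b^{k+1}}\rangle$ is linear in $\Delta_{b^{k+1}}$. Its exponent is

$$H=\limsup_{k\to\infty}\frac{\log S(b^k)}{2k\log b}.$$

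We write $\alpha=2H$ and $\lambda=b^\alpha$ throughout.

Since $\Delta_{2r}$ is the sum of two increments of equal variance, $\langle\Delta_r\Delta_{2r}\rangle=S(2r)/2$. A linear drift at ratio 2 must therefore be $\langle\Delta_r|\Delta_{2r}\rangle=\Delta_{2r}/2$. (Linearity is automatic if the sequence of unit increments is reversible, for the two halves are then exchangeable.) The Markov property now gives $\langle\Delta_r\Delta_R\rangle=(r/R)S(R)$ for dyadic $r\le R$, that is,

$$S(R-r)=S(r)+(1-2r/R)\,S(R).\tag{2}$$

Conversely, for any $b$, let a Gaussian series satisfy (2) at all powers $r\le R$ of $b$. Then $\Delta_r-\Delta_{br}/b$ is uncorrelated with, hence independent of, all $\Delta_R$ with $R=br,b^2r,\dots$. The series is thus a linear cascade. If also $S(b^k)=\lambda^kS(1)$, comparison of covariances shows that all joint distributions at these lags are exactly those generated by

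$$\frac{\partial p}{\partial\tau}=\ln2\left[\frac{\partial(\Delta\,p)}{\partial\Delta}+(1-H)\,S(1)\,2^{-2H\tau}\frac{\partial^2p}{\partial\Delta^2}\right],\qquad\tau=-\log_2r .\tag{3}$$

Every series constructed below is of this kind.

Let $\gamma$ be the autocovariance of the unit increments. Then

$$2\big\langle(\Delta_1-\Delta_2/2)\,\Delta_R\big\rangle=\gamma(R-1)-\gamma(1).$$

For $b=2$, Eq. (2) is therefore equivalent to

$$\gamma(2^k-1)=\gamma(1),\qquad k\ge2,\tag{4}$$

together with the same relation for each subsampled series $x_{2^it}$. In particular, $\gamma(n)\to0$ forces $S(2^k)=2^kS(1)$. Fractional Brownian motion with $H\ne1/2$ is thus excluded, and a more delicate spectrum is needed.

### 2.3 The spectral analysis

Put $c(u)=1-\cos u$ and $a(u)=u-\sin u$. We use two classical facts.

1. Continuous structure functions on $\mathbb R$ are exactly the functions $S(r)=Br^2+\int_0^\infty c(\omega r)\,\nu(d\omega)$, with unique $B\ge0$ and $\nu\ge0$ satisfying $\int\min(1,\omega^2)\,d\nu<\infty$ [15]. Each is realized by a Gaussian process.
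2. A stationary Gaussian sequence is ergodic if its spectral measure has no atoms [16]. For the unit increments this holds when $B=0$ and $\nu$ has no atoms.

Suppose $S(br)=\lambda S(r)$ for all real $r$, with $0<\alpha<2$. Then $B=0$ and $\int F(bu)\,d\nu=\lambda\int F\,d\nu$. It suffices to impose (2) for $R=1$ and $r=b^{-k}$. From the identity

$$c(\omega-u)-c(\omega)-c(u)=-\sin\omega\sin u-c(\omega)c(u),$$

this condition becomes

$$\int\big[\sin u\,\sin b^ku+c(u)\,c(b^ku)\big]\,d\nu=2(\lambda/b)^kS(1),\qquad k\ge1.\tag{5}$$

For $k=0$, Eq. (5) is an identity.

When $\alpha>1$, the integrals of $a$ and of $|u\sin u|$ converge, and $\int u\sin(b^ku)\,d\nu=(\lambda/b)^k\int u\sin u\,d\nu$. Define

$$\Psi_k=\int\big[a(u)\sin b^ku-c(u)\,c(b^ku)\big]\,d\nu .$$

Then (5) reads $\Psi_k=(\lambda/b)^k\Psi_0$. But $\Psi_k$ is bounded and $\lambda>b$. Hence, for $\alpha>1$, Eq. (2) is equivalent to

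$$\Psi_k=0\quad\text{for all }k\ge0.\tag{6}$$

### 2.4 Widely spaced lags

The random walk settles $H=1/2$. For other $H$, take a probability measure $m$ on a compact interval $J$ and set

$$S(r)=\int\sum_{l\in\mathbb Z}\lambda^{-l}c(b^l\theta r)\,m(d\theta).$$

Conditions (5) or (6) take the form $\int\psi_k\,dm=0$, where $\psi_k(\theta)$ is continuous and is a sum over $l$. For large $b$ the term $l=0$ dominates, uniformly in $k$ and $\theta$.

- For $\alpha>1$, take $J=[2\pi,4\pi]$ and $k\ge0$. Then
$$\psi_k=a(\theta)\sin b^k\theta-c(\theta)c(b^k\theta)+O(b^{1-\alpha}+b^{\alpha-2}).$$
Here $a(\theta)/\sqrt2-2c(\theta)\ge\sqrt2\,\pi-4>0.4$.

- For $\alpha<1$, take $J=[1/4,1/2]$ and $k\ge1$. Then
$$\psi_k=\sin\theta\sin b^k\theta+c(\theta)c(b^k\theta)+O(b^{-\alpha}+b^{\alpha-1}).$$
Here $\sin\theta/\sqrt2-2c(\theta)>0.09$.

In both cases, for $b\ge b_0(H)$, $\psi_k(\theta)$ has the sign of $\sin b^k\theta$ whenever $|\sin b^k\theta|\ge1/\sqrt2$.

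The set where $\sin b^k\theta\ge1/\sqrt2$ consists of intervals of length $\frac\pi2b^{-k}$, repeated with period $2\pi b^{-k}$. So does the set where $\sin b^k\theta\le-1/\sqrt2$. For $b\ge9$, each such interval contains two intervals of generation $k+1$ of either sign.

Prescribe any sequence of signs. Start with one interval of generation 0 in $J$ if $\alpha>1$, or with $J$ itself if $\alpha<1$, enlarging $b_0$ if needed. At each step keep two subintervals of the prescribed sign and split the mass equally. This gives a measure for which every $\int\psi_k\,dm$ has the prescribed sign. It belongs to the set $\mathcal M$ of probability measures on $J$ that give mass at most $2^{-n}$ to every open interval of length $b^{-n}$, for all $n$.

The set $\mathcal M$ is convex and weakly compact. Its image under $m\mapsto(\int\psi_k\,dm)_{k\le K}$ is convex, compact, and meets every open orthant. No hyperplane can separate the image from the origin, so it contains the origin. By compactness, one $m\in\mathcal M$ solves all the equations at once. It has no atoms, and (A) follows.

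### 2.5 Dyadic lags: existence

From now on $b=2$, and the binary digits of $\theta$ no longer give such direct control.

**Periodic bridges.** With $\{\cdot\}$ the fractional part, let

$$s_L(r)=\{r/L\}\big(1-\{r/L\}\big)=\frac1{\pi^2}\sum_{n\ge1}\frac{c(2\pi nr/L)}{n^2}.$$

This is the structure function of a stationary $L$-periodic Gaussian process of variance $1/12$. If $L$ is a power of 2, it satisfies (2). Indeed, for $R\ge L$ one has $s_L(R)=0$ and $s_L(R-r)=s_L(r)$. For $R<L$, $s_L$ is a combination of $r$ and $r^2$ on $[0,R]$, and both satisfy (2).

Equation (2) is linear in $S$. For $0<H<1/2$ the convergent sum

$$S=\sum_{j\in\mathbb Z}\lambda^j\,s_{2^j}$$

is therefore a solution with $S(2r)=\lambda S(r)$. For $H=0$ take $S=\sum_{j\ge1}s_{2^j}$, for which $S(2^k)=2/3$ at every $k\ge0$.

**Riesz products.** To pass $H=1/2$ we perturb fractional Brownian motion. Let $1/2\le\alpha\le3/2$. All constants below are uniform in this range.

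Choose a smooth odd real function $g$, supported in $[-\frac12,\frac12]$, with $g(t)=t$ for $|t|\le\frac14$. Choose an even real function $h$, supported in the same interval, whose Fourier transform obeys

$$|\hat g|\le\hat h\le C(1+|\omega|)^{-4}.$$

A large multiple of $(1+|t|)e^{-|t|}$ times the autocorrelation of a smooth narrow bump will do. Its transform is a convolution of $(1+\omega^2)^{-2}$ with a nonnegative rapidly decreasing function, and so is comparable to $(1+|\omega|)^{-4}$. Then $G=h+ig$ has a nonnegative transform.

For a probability measure $\mu$ on the unit circle, with moments $\mu_n=\int z^nd\mu$, put

$$Q(t)=\mathrm{Re}\sum_{n\ne0}\mu_nG(t-n),\qquad S(r)=|r|^\alpha-\varepsilon\sum_{l\in\mathbb Z}\lambda^{-l}Q(2^lr).\tag{7}$$

The function $Q$ is bounded and vanishes on $[-\frac12,\frac12]$, so the sum converges and $S(2r)=\lambda S(r)$. Also, $h+Q$ is the cosine transform of $\hat G$ times the periodic extension of $\mu$, so it is a covariance. Write

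$$S(r)=\Big[|r|^\alpha-\varepsilon\sum_l\lambda^{-l}\big(h(0)-h(2^lr)\big)\Big]+\varepsilon\sum_l\lambda^{-l}\big(h(0)-(h+Q)(2^lr)\big).$$

The last sum is a structure function. The bracket has spectral density

$$|\omega|^{-1-\alpha}\Big(C_\alpha-\varepsilon\sum_l|2^l\omega|^{1+\alpha}\,\hat h(2^l\omega)\Big),$$

where $C_\alpha|\omega|^{-1-\alpha}$ is the density of $|r|^\alpha$. It is positive for a small $\varepsilon>0$, which we now fix. Thus (7) is a structure function for every $\mu$, and its spectrum has no atoms if $\mu$ has none.

Let $|Y_j|\le\eta\le1/4$ be real numbers, with $Y_j=0$ for $j\ge K$. Give $\mu$ the density

$$\prod_{j=0}^{K-1}\big(1+v_jz^{-2^j}+\bar v_jz^{2^j}\big),\qquad v_j=\frac{Y_j(i-Y_{j+1})}{1-Y_{j+1}^2},\qquad|v_j|\le1.1\,\eta .$$

The rotation $z\mapsto e^{i\pi/2^j}z$ reverses the sign of $z^{2^j}$ and fixes $z^{2^{j+1}}$. Applying these rotations for successive $j$ shows that the density has mean one, and that

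$$\int z^{2^j}F(z^{2^{j+1}})\,d\mu=\int\big(v_j+\bar v_jz^{2^{j+1}}\big)F(z^{2^{j+1}})\,d\mu .$$

Taking $F=1$ and descending from $j=K$ gives $\mu_{2^j}=iY_j$. Taking $F$ to be a power gives, for $n\ge j+2$,

$$|\mu_{2^n-2^j}|\le|v_j|\,\big(\eta+|\mu_{2^n-2^{j+1}}|\big).$$

By induction on $n-j$ these moments are at most $2.2\eta^2\le\eta$ in modulus. For $n=j+1$ the moment is purely imaginary. Hence

$$|\mathrm{Re}\,\mu_{2^n-2^j}|\le2.2\,\eta^2,\qquad 0\le j<n.\tag{8}$$

Since $Q(2^j)=0$ for all $j\in\mathbb Z$, we have $S(2^j)=\lambda^j$. Thus $\gamma(1)=\gamma_0(1)=\lambda/2-1$, where $\gamma_0$ is the autocovariance of fractional Gaussian noise. For $k\ge2$, with $u=2^l$ and $N=2^{k+l}$,

$$2\gamma(2^k-1)=2\gamma_0(2^k-1)+\varepsilon\sum_l\lambda^{-l}\big[2Q(N-u)-Q(N-2u)\big].$$

The terms are of three kinds.

- If $N\le1/2$, the bracket vanishes.
- If $N\ge1$ and $u\le1/4$, it equals $Y_{k+l}[2g(u)-g(2u)]$. This is zero, except at $l=-2$, where it is $Y_{k-2}/2$.
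- If $u\ge1/2$, the arguments of $Q$ are half-integers, where $Q=0$, or integers covered by (8). These terms add up to a continuous function $B_k(Y)$ with $|B_k|\le C_1\eta^2$.

Equation (4) therefore becomes

$$Y_{k-2}=\frac2{\lambda^2}\Big[\frac2\varepsilon\big(\gamma_0(1)-\gamma_0(2^k-1)\big)-B_k(Y)\Big].\tag{9}$$

For $n\ge1$, $\gamma_0(n)$ has constant sign and nonincreasing modulus. The difference in (9) is thus at most $|\lambda/2-1|$ in modulus. Also $2/\lambda^2\le1$.

Fix $\eta=\min(1/4,1/(2C_1))$. If $|\lambda/2-1|\le\varepsilon\eta/4$, the right side of (9), for $2\le k\le K+1$, maps $[-\eta,\eta]^K$ continuously into itself. Brouwer's theorem gives a solution for every $K$.

Each of these measures gives mass at most $(1.55/2)^n$ to any arc of length $2\pi2^{-n}$. Indeed, the first $n$ factors are each at most 1.55, and the remaining product has period $2\pi2^{-n}$ and mean one. A weak limit as $K\to\infty$ therefore has no atoms. It satisfies (4) for all $k$, since each equation is an absolutely convergent series in the moments. Scale invariance gives (4) for the subsampled series. This completes (B).

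### 2.6 Dyadic lags: the bound on persistence

Suppose a linear cascade of ratio 2 has exponent $5/7\le H<1$. By Appendix A there is a nonzero scale invariant spectrum $\nu$, with the same $\alpha$, that satisfies (6). Put

$$\kappa=3/4,\qquad d=c-\kappa a,\qquad D_j(\theta)=\sum_{l\le j}\lambda^{-l}d(2^l\theta).$$

Appendix B establishes two facts.

1. There is a continuous $2\pi$-periodic $U\ge0$, with $U(0)=0$, such that $\sin x\le\kappa c(x)+U(2x)-U(x)$ for all $x$.
2. $D_j(\theta)>0$ for all $\theta>0$ and all $j$, including $j=\infty$.

Insert the first fact, at $x=2^ku$, into (6), and sum over $0\le k<K$. The $U$ terms telescope. Since $aU\ge0$,

$$\sum_{k=0}^{K-1}\int d(u)\,c(2^ku)\,d\nu\le\int a(u)\,U(2^Ku)\,d\nu .\tag{10}$$

By scale invariance, $\int F\,d\nu=\int_{[1,2)}\sum_l\lambda^{-l}F(2^l\theta)\,d\nu$. The left side of (10) is then

$$\int_{[1,2)}\sum_{j\in\mathbb Z}(D_j-D_{j-K})(\theta)\,c(2^j\theta)\,d\nu .$$

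Let $\rho=\max(\lambda/4,2/\lambda)<1$. On $[1,2)$ we have $\lambda^{-l}(|d|+a)(2^l\theta)\le C\rho^{|l|}$. It follows that $|D_{j-K}|\le C\rho^{K-j}$ for $j\le K$, and $|D_j-D_{j-K}|\le C\rho^{j-K}$ for $j>K$. Moving these terms to the right side gives

$$\int_{[1,2)}\sum_{j\le K}D_j(\theta)\,c(2^j\theta)\,d\nu\le C\int_{[1,2)}\sum_{l\in\mathbb Z}\rho^{|l|}\,(c+U)(2^{K+l}\theta)\,d\nu .\tag{11}$$

The right side is bounded in $K$, and the terms on the left are nonnegative. So $\sum_jD_j(\theta)c(2^j\theta)$ converges for $\nu$-almost every $\theta$. Since $D_\infty(\theta)>0$, this forces $2^j\theta\to0$ modulo $2\pi$.

By dominated convergence the right side of (11) then tends to zero. But the left side is nondecreasing in $K$, and it is strictly positive because of the terms with $j\le0$. This contradiction proves (C).

### 2.7 Discussion

We read (1) as moments over one octave, as the lags of [1] suggest. At $H=0$, with constant increment variance $S$, Eq. (3) gives

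$$M^{(1)}=-\Delta/2,\qquad M^{(2)}=\Delta^2/4+3S/4 .$$

This is close to (1) with $S=5.6$. The slope carries no information on the atmosphere, since Sect. 2.2 forces it. The quadratic term is the square of $M^{(1)}$, and the corresponding diffusion coefficient in (3) is constant. White noise has the same two moments without being Markovian in scale [6].

The Markov property itself does have strong consequences. Suppose it holds, with linear drift and constant $S>0$, at the lags $1,2,\dots,2^K$. The covariance matrix of these increments is $S\,2^{-|j-k|}$. It maps the vector

$$(t_0,\dots,t_K)=(2,1,\dots,1,2)/(K+3)$$

to the constant vector $3S/(K+3)$. Since $\sum t_k=1$ and second moments are unchanged by time reversal,

$$\Big\langle\Big(x_t-\sum_{k=0}^Kt_k\,x_{t-2^k}\Big)^2\Big\rangle=\frac{3S}{K+3}.\tag{12}$$

If the law held at all dyadic lags, the series would be perfectly predictable from its past.

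If $x$ is stationary with variance $\sigma^2$, then $\mathrm{Cov}(x_0,\sum t_k\Delta_{2^k})=-S/2$. The Cauchy-Schwarz inequality gives

$$\sigma^2\ge\frac{K+3}{12}\,S .\tag{13}$$

This is sharp within a factor $3/2$. The function $\sum_{j=1}^Ks_{2^j}+3s_{3\cdot2^K}$ satisfies (2) up to lag $2^K$ and equals $2/3$ at all dyadic lags up to $2^K$. It belongs to a stationary series with $\sigma^2=(K+3)S/8$.

For the NAO, $K=4$ and (13) reads $\sigma^2\ge7S/12$. At any lag with increment variance $S$, the autocorrelation $1-S/(2\sigma^2)$ is then at least $1/7$. According to [1], this includes the lag of 400 months. Taken as exact, the fitted law thus implies memory over decades, rather than the lack of predictive power inferred in [1]. If the index decorrelates by that lag, the law can only be approximate.

## 3. Conclusions

An FPE in scale can be exactly true of a series with stationary, ergodic increments, for every Hurst exponent in $(0,1)$, provided the lags are spaced widely enough. On dyadic lags, the supremum $H_c$ of the attainable exponents below 1 satisfies

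$$\tfrac12<H_c\le\tfrac57 .$$

We have not determined $H_c$, nor shown that the attainable exponents form an interval. The value $H=0.55$ is realized for large $b$, but our argument does not decide it for $b=2$. All the constructions are Gaussian, so exact intermittent cascades remain open. For measured records, Eqs. (4), (12) and (13) give checks of the Markov hypothesis that need only second moments.

## Appendix A. Reduction to a scale invariant spectrum

Let $S$ satisfy (2) on $\mathbb Z$, with exponent $0<H<1$. Fix an integer $q\ge1$. There are arbitrarily large $N$ with $S(2^N)\ge\lambda^N2^{-N/(2q)}$. For such $N\ge q$ and for $r\in2^{-q}\mathbb Z$, set

$$w_n=\lambda^{-n}2^{-|n-N|/q},\qquad Z=\sum_{n\ge q}w_nS(2^n),\qquad S_q(r)=\frac1Z\sum_{n\ge q}w_nS(2^nr).$$

The sums converge by the definition of $H$ and the subadditivity of $\sqrt S$. The function $S_q$ is a structure function, satisfies (2), and has $S_q(1)=1$.

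Shifting $n$ shows that $S_q(2r)$ lies within a factor $2^{\pm1/q}$ of

$$\lambda\,\big[S_q(r)-w_qS(2^qr)/Z\big].$$

Since $Z\ge2^{-N/(2q)}$, we have $w_q/Z\to0$ as $N\to\infty$. Choose $N$ so that the subtracted term is at most $1/q$ for $|r|\le q$.

Then $S_q(2^j)\to\lambda^j$ for each $j\in\mathbb Z$. By subadditivity, $S_q$ stays bounded at each dyadic rational. A subsequence converges on the dyadic rationals to a structure function $S_*$ that satisfies (2), $S_*(1)=1$ and $S_*(2r)=\lambda S_*(r)$.

Binary expansion and subadditivity give $S_*(r)\le C|r|^\alpha$. So $S_*$ extends continuously to $\mathbb R$, and Sect. 2.3 applies to it.

## Appendix B. The two facts used in Sect. 2.6

Let $f(x)=\sin x-\kappa c(x)=d'(x)$. On $(0,2\pi)$ it changes sign once, from positive to negative.

**The function $U$.** Put $V(x)=\sum_{n\ge1}f(x/2^n)$, so that $V(2x)=V(x)+f(x)$. Since $f(x)\le x$ for $x\ge0$,

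$$V(\pi)\le f(\pi/2)+f(\pi/4)+f(\pi/8)+\pi/8<0.25+0.488+0.326+0.393<3/2 .$$

Hence $V(2\pi)=V(\pi)-3/2<0$.

On $[\pi/2,\pi]$, $[\pi/4,\pi/2]$ and $[0,\pi/4]$, the derivative $f'$ lies in $[-\frac54,-\frac34]$, $[-\frac34,0.18]$ and $[0,1]$ respectively. So $-1\le V'\le0$ on $[\pi,2\pi]$. There, with $t=2\pi-x$, we obtain $V(x)\le\min(t,3/2)$.

Next, $-f(x)=\sin t+\kappa c(t)\ge\min(t,3/2)$ for $0\le t\le\pi$. For $t\le3/2$ this follows from

$$\sin t+\kappa c(t)-t\ge t^2\big(3/8-t/6-t^2/32\big)\ge0 .$$

On $[3/2,\pi]$ it follows from concavity and the two endpoint values.

Let $U=\max(V,0)$ on $[0,2\pi]$. It vanishes at both ends and so extends periodically. We check that $f(x)+U(x)\le U(2x)$.

- On $[\pi,2\pi]$, the last two bounds give $f+U\le0$.
- On $[0,\pi]$, if $V(x)\ge0$, then $f(x)+U(x)=V(2x)\le U(2x)$.
- On $[0,\pi]$, if $V(x)<0$, then $f(x)\le0$, because $f(x)>0$ would make every term of $V(x)$ positive.

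**Positivity of $D_j$.** We have $d(0)=0$, and $d(u)\le2-\kappa(u-1)<0$ for $u\ge2\pi$. So $d$ changes sign exactly once on $(0,\infty)$. As $j$ increases, $D_j$ first rises from 0 and then falls to $D_\infty$. It suffices to prove $D_\infty>0$.

Write $D_\infty=\mathrm{Re}[(1+i\kappa)W]$, where $W(\theta)=\sum_l\lambda^{-l}(c+ia)(2^l\theta)$. The function $\theta^{-\alpha}W$ is periodic in $\ln\theta$. Its Fourier series gives

$$W(\theta)=\frac1{\ln2}\sum_{n\in\mathbb Z}T(s_n)\,\theta^{s_n},\qquad s_n=\alpha+i\Omega n,\qquad\Omega=\frac{2\pi}{\ln2},$$

$$T(s)=\int_0^\infty(1-e^{iu}+iu)\,u^{-s-1}du=-\Gamma(-s)\,e^{-i\pi s/2}.$$

The main term is $T(\alpha)=\Gamma(-\alpha)e^{i\pi(1-H)}$, and $\Gamma(-\alpha)>2.3$ for $1<\alpha<2$ [17, §5.4].

For the other terms we use [17, Eq. 5.6.9]. It states that, for $z=x+iy$ with $x\ge0$,

$$|\Gamma(z)|\le\sqrt{2\pi}\,|z|^{x-1/2}e^{-\pi|y|/2}e^{1/(6|z|)} .$$

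Apply it to $\Gamma(-s)=\Gamma(2-s)/(s(s-1))$, noting that $\Omega|n|\le|2-s_n|\le|s_n|$ and $|s_n-1|\ge\Omega|n|$. For $n>0$ this gives

$$|T(s_n)|\le2.56\,(\Omega n)^{-\alpha-1/2}.$$

For $n<0$ the same bound holds, with $|n|$ and an extra factor $e^{-\pi\Omega|n|}<10^{-12}$.

Since $\alpha\ge10/7$, we have $\Omega^{-\alpha-1/2}<0.01425$ and $\zeta(\alpha+1/2)<1.73$. Therefore

$$\sum_{n\ne0}|T(s_n)|<0.064<0.028\,\Gamma(-\alpha).$$

The argument of $(1+i\kappa)T(\alpha)$ is positive and at most $\arctan(3/4)+2\pi/7<1.5412$. Its cosine exceeds 0.029. The real part of the main term thus outweighs all the others, and $D_\infty>0$.
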